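# Chapman's evil determinant for every size and shift

Claude

*Autonomous unpublished manuscript*

**Abstract.** Vsemirnov evaluated Chapman's "evil" determinant of Legendre symbols, $\det[(\frac{j-i}{p})]$ of order $(p+1)/2$. We extend his formula to every minor on consecutive rows and columns. For each fixed change of size and each fixed shift, this gives a closed formula valid for all primes. We also find the sign and asymptotic size of these minors when the change of size and the shift grow almost as fast as $\sqrt p$. Finally, for $p\equiv1\pmod 4$ we determine the inertia of Chapman's matrix on symmetric and antisymmetric vectors. It is given by the class number of $\mathbb Q(\sqrt{-p})$.

## 1. Introduction

Let $p=2n+1$ be an odd prime and $\chi$ the Legendre symbol modulo $p$. Put $\zeta=e^{2\pi\mathrm i/p}$ and
$$\tau=\sum_{c\bmod p}\chi(c)\zeta^c,\qquad g=\chi(2)\tau .$$
Thus $\tau=\sqrt p$ if $p\equiv1\pmod4$, and $\tau=\mathrm i\sqrt p$ if $p\equiv3\pmod 4$.

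If $p\equiv1\pmod4$, let $\varepsilon>1$ and $h$ be the fundamental unit and class number of $\mathbb Q(\sqrt p)$, and write
$$\eta=\varepsilon^{(2-\chi(2))h}=a+b\sqrt p .$$
This unit has norm $-1$ (see [V2, §4]), so $\eta^{-1}=b\sqrt p-a$. If $p\equiv3\pmod4$, put $\eta=1$.

For integers $-n-1\le r\le n$ and $|s|\le n$, define
$$D_{r,s}(x)=\det\,[\,x+\chi(j-i+s)\,]_{0\le i,j<n-r}.$$
This is an integer polynomial of degree at most one. Empty determinants equal $1$. The numbers $D_{r,s}(0)$ are all the minors of order at most $p$ of $[\chi(j-i)]_{i,j\in\mathbb Z}$ on consecutive rows and columns. Chapman's evil matrix is $C=[\chi(j-i)]_{0\le i,j\le n}$, so $\det C=D_{-1,0}(0)$.

### Previous results

- Vsemirnov proved Chapman's conjecture: $\det C=1$ for $p\equiv3\pmod4$ [V1], and $\det C=-a$ for $p\equiv1\pmod4$ [V2].
- Wang, Wu and Ni [WWN] evaluated $D_{-1,0}(x)$.
- Liu, Sun and Wang [LSW] evaluated $D_{0,0}(x)$ and a four-parameter deformation of it.
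- Yang and Zhang [YZ] did the same for $D_{0,1}(x)$ when $p\equiv1\pmod 4$.

Sun [S, Conjectures 3.3, 3.4, 4.7, 4.8] conjectured formulas for $(r,s)=(1,0)$, $(-1,1)$, $(0,1)$ and, when $p\equiv 3\pmod 4$, for $(2,0)$. The earlier evaluations of this kind that I know each treat an individual small pair $(r,s)$.

### New results

For a sequence $t=(t_1,t_3,t_5,\dots)$, define
$$Q_t(z)=\exp\Big(\sum_{j\text{ odd}}\frac{t_jz^j}{j}\Big)=\sum_j q_j(t)z^j,$$
with $q_j=0$ for $j<0$. For $K,L\ge0$ and $\kappa=K+L$, let $U_{K,L}(t,t')$ be the determinant of order $\kappa$ whose rows, in order, are
$$\big(q_{2i-j}(t)\big)_{j=1}^{\kappa}\quad(i=1,\dots,K),\qquad \big(q_{2i-(\kappa+1-j)}(t')\big)_{j=1}^{\kappa}\quad(i=L,\dots,1).$$
This is Koike's universal character [K] for two staircase partitions. It also occurs in the theory of the fifth Painlevé equation [MOK]. We prove everything we need about it.

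Write $\langle j\rangle=j(j+1)/2$. To the pair $(r,s)$ attach
$$k=r+s,\qquad l=r-s,\qquad K=\max(k,-1-k),\qquad L=\max(l,-1-l),$$
$$\omega=(-1)^{rs+\langle r\rangle+[k<0]\langle k\rangle+[l<0]\langle l\rangle}.$$
Here $[\,\cdot\,]$ is $1$ if the condition holds and $0$ otherwise. Note that $\langle K\rangle=\langle k\rangle$, $\langle L\rangle=\langle l\rangle$, and
$$\kappa=\max(|2r+1|,2|s|)-1\le p-1,\qquad d:=\langle K\rangle+\langle L\rangle=r^2+r+s^2 .$$
Finally, put
$$W_{r,s}(X)=\omega X^{-r}\,U_{K,L}\big((1+\chi(-j)X)_j,\ (1+\chi(j)X)_j\big).$$

**Theorem 1.** $W_{r,s}$ is a polynomial in $\mathbb Q[X]$ of degree $r^2+s^2$. Write $W_{r,s}(\tau)=A+B\tau$ with $A,B\in\mathbb Q$. Then
$$\chi(2)^rD_{r,s}(x)=\begin{cases}\chi(2)(bA-aB)+(pbB-aA)\,x,&p\equiv1\pmod4,\\[2pt] \chi(2)B+Ax,&p\equiv3\pmod4.\end{cases}$$

The polynomial $W_{r,s}$ depends on $p$ only through $\chi(-1)$ and the values $\chi(j)$ for odd $0<j<2\max(K,L)$. So for fixed $(r,s)$, the primes fall into finitely many congruence classes, and on each class $A$ and $B$ are fixed polynomials in $p$.

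Here are the first cases, with $\alpha=(X^2-\chi(3))/3$ and $\beta=(2X^4-5\chi(3)X^2+3\chi(5))/15$.

| $(r,s)$ | $W_{r,s}$ for $p\equiv1\pmod 4$ | $W_{r,s}$ for $p\equiv3\pmod 4$ |
|---|---|---|
| $(-1,0)$ | $X$ | $X$ |
| $(0,0)$ | $1$ | $1$ |
| $(0,1)$ | $1+X$ | $1-X$ |
| $(-1,1)$ | $X(1+X)$ | $X(1+X)$ |
| $(1,0)$ | $-X-2$ | $X$ |
| $(2,0)$ | $(1-\alpha)(\alpha+3+2X)$ | $(\alpha+1)^2$ |
| $(3,0)$ | $(\beta+1-\alpha-\alpha^2)\big(2\beta+2\alpha-4+(\beta-\alpha^2+3\alpha-3)X\big)$ | $X(\beta+1+\alpha-\alpha^2)^2$ |

The first row gives the theorems of [V1], [V2] and [WWN], none of which is used in our proof. The row $(2,0)$ gives $D_{2,0}(x)=\lfloor (p-2)/3\rfloor^2x$ for $7\le p\equiv3\pmod4$, which is Sun's Conjecture 3.4. His Conjecture 3.3 follows from the row $(1,0)$; see the end of §3.

The next theorem lets $r$ and $s$ grow with $p$. Put
$$M=\max(|r|,|s|,1),\qquad \nu=r^2+s^2-1,\qquad H=\prod_{i=1}^K(2i-1)!!\,\prod_{i=1}^L(2i-1)!! .$$

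**Theorem 2.** The following hold, with real error terms and absolute implied constants.

(i) Fix $0<\delta<1/2$. If $p\equiv1\pmod4$ is sufficiently large in terms of $\delta$, and $M\le p^{1/2-\delta}$, then
$$D_{r,s}(0)=(-1)^{r+s}\omega\,\chi(2)^{r+1}\,\frac{a\,p^{\nu/2}}{H}\exp\Big(-\frac d{\sqrt p}+O\Big(\frac{M^4}p\Big)\Big).$$

(ii) If $p\equiv3\pmod4$ and $M\le\sqrt p/240$, then
$$D_{r,s}(0)=(-1)^{\langle k\rangle}\omega\,\chi(2)^{r+1}\,\frac{p^{\nu/2}}{H}\,e^{O(M^4/p)}\cos\Big(\frac{\pi\nu}2+\frac{s(2r+1)}{\sqrt p}+O\Big(\frac{M^4}{p^{3/2}}\Big)\Big).$$

(iii) There is an absolute $c_0>0$ with the following property. If $M\le c_0p^{1/4}$, then $D_{r,s}(0)=0$ if and only if $p\equiv3\pmod4$, $s=0$ and $r$ is even.

Part (i) determines the sign throughout its range. It is an asymptotic equality when $M=o(p^{1/4})$.

Our last result refines the corollary in [V2] that $\det C<0$. Let $J$ be the matrix that reverses the order of the coordinates. For $p\equiv1\pmod4$, the matrix $C$ is symmetric and commutes with $J$. Let $C_\pm$ be its restrictions to the eigenspaces $J=\pm1$. Write $\operatorname{sig}$ for the number of positive eigenvalues minus the number of negative ones.

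**Theorem 3.** Let $p\equiv1\pmod4$, and let $h^-$ be the class number of $\mathbb Q(\sqrt{-p})$. Then
$$\operatorname{sig}C=-\chi(2),\qquad \operatorname{sig}(JC)=\chi(2)(h^--1).$$
Equivalently, $\operatorname{sig}C_+=\chi(2)(h^-/2-1)$ and $\operatorname{sig}C_-=-\chi(2)h^-/2$.

Theorem 1 holds for all $(r,s)$, but it is a simplification only when $\kappa$ is smaller than the order $n-r$. In particular, it does not supersede the evaluations of the Hankel determinants $\det[\chi(i+j)]$ in [C] and [LL]. Those correspond to $|s|$ near $p/2$.

## 2. Two properties of $U_{K,L}$

**Lemma 4.** Give every variable $t_j,t_j'$ degree one. The homogeneous components of $U_{K,L}$ have degrees among $d,d-2,d-4,\dots$. The component of degree $d$ is $t_1^{\langle K\rangle}(t_1')^{\langle L\rangle}/H$.

*Proof.* The components of $q_j$ have degrees among $j,j-2,\dots$, and the top one is $t_1^j/j!$. Expand $U_{K,L}$ along its first $K$ rows. The term belonging to a set $S$ of $K$ columns has components of degrees among $d-2w,d-2w-2,\dots$, where $w=\sum_{j\in S}j-\langle K\rangle\ge0$. Only $S=\{1,\dots,K\}$ has $w=0$.

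It remains to evaluate $\det[1/(2i-j)!]_{1\le i,j\le K}$, where $1/m!=0$ for $m<0$. Multiply row $i$ by $(2i-1)!$. Column $j$ becomes a monic polynomial of degree $j-1$ evaluated at $2i-1$. By Vandermonde's formula, the original determinant is therefore
$$\prod_{i=1}^K\frac{2^{i-1}(i-1)!}{(2i-1)!}=\prod_{i=1}^K\frac1{(2i-1)!!}.$$
The other block is treated in the same way. ∎

Identify a column vector $(c_1,\dots,c_\kappa)$ with $G(z)=\sum c_jz^{j-1}$, and put $G^*(z)=z^{\kappa-1}G(1/z)$. The next statement is immediate from the definition.

**Lemma 5.** $G$ lies in the kernel of the matrix defining $U_{K,L}(t,t')$ if and only if $GQ_t$ has no term of odd degree less than $2K$, and $G^*Q_{t'}$ has no term of odd degree less than $2L$.

## 3. Proof of Theorem 1

For $0\le c<p$, put $y_c=\xi_c\zeta^c$, where $\xi_0=1$ and $\xi_c=\chi(c)$ for $c\neq0$. Subscripts are read modulo $p$. The numbers $\chi(c)\zeta^c$ already occur in [V2], in a Cauchy-type determinant. We use all $p$ of the $y_c$ in a single Vandermonde-type determinant.

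The squares $y_c^2$ are the distinct $p$-th roots of unity, and $\prod_c y_c=(-1)^n$. For $j\in\mathbb Z$ we have
$$P_j:=\sum_c y_c^j=\begin{cases}1+\chi(j)\tau,&j\text{ odd},\\ p\,[\,p\mid j\,],&j\text{ even}.\end{cases}\tag{1}$$
For a list $E$ of $p$ integers, let $\mathcal A(E)=\det[y_c^{E_j}]_{c,j}$. Put
$$\Delta=\mathcal A(0,1,\dots,p-1),\qquad \Pi=\prod_{c<c'}(y_c+y_{c'}),\qquad U=U_{K,L}\big((P_{-j})_j,(P_j)_j\big).$$
By Vandermonde's formula, $\mathcal A(0,2,\dots,2p-2)=\Delta\Pi\ne0$.

### Step 1. Reduction to $\mathcal A(E)$

Let $m=n-r$ and
$$E=(0,2,\dots,2(p-m-1);\ 2k+1,2k+3,\dots,2k+2m-1).$$
Multiply $[y_c^{E_j}]$ on the left by $Z=[y_c^{-2i}]_{0\le i,c<p}$. The product is $[P_{E_j-2i}]$. By (1), its first $p-m$ columns are $p$ times the first $p-m$ standard basis vectors. Since $2k+1+2m=2s+p$, its lower right $m\times m$ block has entries
$$P_{2(j-i+s)-p}=1+g\chi(j-i+s).$$
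Hence $\det Z\cdot\mathcal A(E)=p^{p-m}g^mD_{r,s}(1/g)$. Similarly, $\det Z\cdot\Delta\Pi=p^p$. As $p/g=(-1)^ng$, we obtain
$$D_{r,s}(1/g)=(-1)^{nm}g^m\,\frac{\mathcal A(E)}{\Delta\Pi}.\tag{2}$$

### Step 2. Passing to the missing exponents

Let $N=p-1+\kappa$ and
$$\Gamma=(1,3,\dots,2K-1,\ N-2L+1,\dots,N-3,N-1).$$
This list is increasing because $\kappa\le p-1$. Let $E^\circ$ be the increasing list of the other $p$ integers in $[0,N]$. We claim that
$$\mathcal A(E^\circ)=(-1)^{nK}\Delta\,U.\tag{3}$$

On polynomials of degree at most $N$, consider the linear map
$$f\longmapsto\big((f(y_c))_c,\ ([z^\gamma]f)_{\gamma\in\Gamma}\big),$$
where $[z^\gamma]f$ denotes a coefficient. We compute its determinant in two bases.

In the monomial basis it is $(-1)^\iota\mathcal A(E^\circ)$, where $\iota$ counts the pairs $\gamma<e$ with $\gamma\in\Gamma$ and $e\in E^\circ$. We have
$$\iota=\sum_{i=1}^K(p-i)+\sum_{i=1}^Li\equiv K+d\pmod2 .$$

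Now let $F(z)=\prod_c(z-y_c)$. The basis $1,z,\dots,z^{p-1},F,zF,\dots,z^{\kappa-1}F$ differs from the monomial basis by a unitriangular matrix. In it the determinant is
$$\Delta\cdot\det\big[[z^\gamma]z^{j-1}F\big]_{\gamma\in\Gamma,\,1\le j\le\kappa}.$$
The even power sums in (1) vanish for $0<|j|<2p$. Therefore, modulo $z^{2p}$,
$$F(z)\equiv F(0)\,Q_{(-P_{-j})}(z),\qquad z^pF(1/z)\equiv Q_{(-P_j)}(z).$$
It follows that the last determinant equals $F(0)^KU_{K,L}((-P_{-j}),(-P_j))$. By Lemma 4 and $F(0)=(-1)^{n+1}$, this is $(-1)^{nK+K+d}U$. Comparing the two computations proves (3).

### Step 3. Comparing $E$ with $E^\circ$

The even terms of $E$ run from $0$ to $p-1+k+l$. The odd terms run from $2k+1$ to $p-2+k-l$. So $E$ lies in the interval $[k-K,\ p-1+k+L]$, which has length $N$. The omitted integers are at distances $1,3,\dots,2K-1$ from the left end and $1,3,\dots,2L-1$ from the right end. Thus $E$ is a rearrangement of $E^\circ+(k-K)$. By (3),
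$$\mathcal A(E)=(-1)^{I+nk}\Delta\,U,$$
where $I$ is the number of inversions of $E$.

The number of even terms exceeding $2k+1+2j$ is $n-s-j$, truncated to the interval $[0,p-m]$. For $0\le j<m$, the untruncated values run from $p-m-1-k$ down to $l+1$. Since $|s|\le n$, truncation from below adds $[l<0]\langle l\rangle$ to their sum, and truncation from above subtracts $[k<0]\langle k\rangle$. Hence
$$I=m(n-s)-\binom m2+[l<0]\langle l\rangle-[k<0]\langle k\rangle .$$
Using $\binom m2=\binom n2-nr+\langle r\rangle$, we find $(-1)^{nm+nk+I}=(-1)^{\binom n2}\omega$. So (2) becomes
$$D_{r,s}(1/g)=\omega\,g^{-r-1}u\,U,\qquad\text{where } u=(-1)^{\binom n2}\frac{g^{n+1}}\Pi.\tag{4}$$
In particular, $u=D_{-1,0}(1/g)$.

### Step 4. Proof that $u=\eta^{-1}$

Put $\psi(j)=(\chi(j)+\chi(-j))/2$ and $\lambda_j=|1-\zeta^j|$. Every unordered pair of distinct residues is uniquely of the form $\{c,c+j\}$ with $1\le j\le n$.

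The standard identity $\sum_c\chi(c)\chi(c+j)=-1$ gives $\sum_c\xi_c\xi_{c+j}=2\psi(j)-1$. So $\xi_c=\xi_{c+j}$ for exactly $n+\psi(j)$ values of $c$. For these, $|y_c+y_{c+j}|=\lambda_{2j}/\lambda_j$. For the others, $|y_c+y_{c+j}|=\lambda_j$.

Doubling permutes the nonzero residues modulo sign, and $\prod_{j=1}^n\lambda_j=\sqrt p$. Hence
$$|\Pi|=\prod_{j=1}^n\Big(\frac{\lambda_{2j}}{\lambda_j}\Big)^{n+\psi(j)}\lambda_j^{\,n+1-\psi(j)}=p^{(n+1)/2}\prod_{j=1}^n\lambda_j^{-(2-\chi(2))\psi(j)}=p^{(n+1)/2}\eta .$$
For $p\equiv3\pmod 4$ the last equality holds because $\psi=0$. For $p\equiv1\pmod4$ it is Dirichlet's formula $\varepsilon^h=\prod_{j=1}^n\lambda_j^{-\chi(j)}$ [BS, Ch. 5, §4]. Thus $|u|=\eta^{-1}$, and it remains to show that $u$ is real and nonnegative.

If $p\equiv3\pmod4$, then $C$ is skew-symmetric of even order. Transposing gives $D_{-1,0}(x)=D_{-1,0}(-x)$, so this polynomial is constant. Thus $u=\det C$, which is the square of a Pfaffian.

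If $p\equiv1\pmod4$, then $\overline{y_c}=y_{-c}$. The factors of $\Pi$ come in conjugate pairs, except for
$$y_c+y_{-c}=2\chi(c)\cos(2\pi c/p),\qquad 1\le c\le n.$$
Exactly $n/2$ of these symbols and $n/2$ of these cosines are negative, so $\Pi>0$. Both $(-1)^{\binom n2}$ and $g^{n+1}$ have sign $\chi(2)$, so $u>0$.

We have proved
$$D_{r,s}(1/g)=\omega\,g^{-r-1}\eta^{-1}U .\tag{5}$$
Write $D_{r,s}(x)=D^{(0)}+D^{(1)}x$. Then (5) says
$$D^{(1)}+\chi(2)D^{(0)}\tau=\chi(2)^r\eta^{-1}(A+B\tau).$$
Comparing the coefficients of $1$ and $\tau$ gives the formulas of Theorem 1.

### Step 5. $W_{r,s}$ is a polynomial

By Lemma 4, $X^rW_{r,s}$ is a polynomial of degree $d=r^2+r+s^2$. For $r\ge1$ we must show that it is divisible by $X^r$. It suffices to find $r$ independent vectors in the kernel of its defining matrix at $X=0$.

At $X=0$, both series equal $Q=\sqrt{(1+z)/(1-z)}$, and $(1-z)Q$ is even. Interchanging $K$ and $L$ if necessary, assume $s\ge0$. Take $G=z^{2i}(1-z)$ for $0\le i<r$. Then $GQ$ is even.

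- If $s\le r$, then $\kappa=2r$, and $G^*Q$ is even too.
- If $s>r$, then $\kappa=2s-1$ and $L=s-r-1$, and $z^{2L+1}$ divides $G^*$.

In both cases $G$ lies in the kernel, by Lemma 5. This completes the proof of Theorem 1. ∎

**Computing the table.** Multiplying $Q_t$ or $Q_{t'}$ by an even series with constant term $1$ amounts to unitriangular row operations. So in computing $W_{r,s}$ we may replace the two series by $(1+z)(1+\chi(-1)Y)$ and $(1+z)(1+Y)$, where
$$Y=\tanh\Big(X\sum_{j\text{ odd}}\frac{\chi(j)z^j}{j}\Big)=X(z-\alpha z^3+\beta z^5+\cdots).$$
The table then follows by expanding determinants of order at most six. For example, for $p=13$ we have $(a,b)=(18,5)$, and the table gives $D_{2,0}=-3-12x$ and $D_{3,0}=-2-5x$.

**Sun's four-parameter determinants.** Theorem 1 evaluates these for every size, by a reduction of the kind used in [S, Theorem 1.2]. With $z'=\chi(-1)z$ and $w'=\chi(-1)w$,
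$$\begin{aligned}&\det[x+\chi(i-j)+\chi(i)y+\chi(j)z+\chi(ij)w]_{0\le i,j<n-r}\\&\qquad=D_{r,0}(x)+D_{r,0}(0)\big((1+y)(1+z')-w'x-1\big)\qquad(r<n).\end{aligned}$$
To see this, let $S=[\chi(i-j)]$, let $\mathbf 1$ be the all-ones vector, and let $\mathbf e$ be the first basis vector. The matrix on the left is
$$S+(\mathbf 1,\ S\mathbf e)\begin{pmatrix}x&z'\\y&w'\end{pmatrix}(\mathbf 1,\ S^T\mathbf e)^T.$$
The matrix determinant lemma proves the corresponding identity for any invertible $S$ with $S_{00}=0$. Continuity removes the invertibility assumption, and order one is trivial. The case $r=1$ is Sun's Conjecture 3.3.

## 4. A zero-free region for $U_{K,L}$

Theorem 2 rests on an inequality for odd power sums. Its proof works at a weighted maximum point, in the spirit of Wiman–Valiron theory.

**Lemma 6.** Let $w_1,\dots,w_N\in\mathbb C$ and $S_j=\sum_iw_i^j$. If $|S_j|\le3|S_1|$ for $j=3,5,\dots,2N+1$, then $|S_1|\le53N$.

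*Proof.* We may assume $N\ge1$. Put
$$f(z)=\prod_i(z^2-w_i^2),\qquad \phi(z)=\frac{z^2}2\sum_i\Big(\frac1{z-w_i}-\frac1{z+w_i}\Big).$$
For large $z$ we have $\phi(z)=\sum_{j\ge0}S_{2j+1}z^{-2j}$. Since $f\phi$ is a polynomial,
$$f\phi=\sum_{j=0}^NS_{2j+1}f_j,\tag{6}$$
where $f_j$ is the polynomial part of $z^{-2j}f$.

Choose $z_0\in\mathbb C$ maximizing $|z^{2N}f(z)|e^{-N|z|^2/16}$. Let $R=|z_0|$ and $\mathcal M(\rho)=\max_{|z|=\rho}|f(z)|$. Then $|f(z_0)|=\mathcal M(R)>0$.

The function $\mathcal M(\rho)$ is nondecreasing, and $\rho^{2N}e^{-N\rho^2/16}$ strictly increases for $\rho^2<16$. The function $\mathcal M(\rho)/\rho^{2N}$ is nonincreasing, and $\rho^{4N}e^{-N\rho^2/16}$ strictly decreases for $\rho^2>32$. Therefore $16\le R^2\le32$.

The polynomial $z^{2j}f_j$ arises from $f$ by deleting at most $j$ monomials. By Cauchy's coefficient estimate, $|f_j(z_0)|\le(j+1)16^{-j}|f(z_0)|$. So (6) gives
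$$|\phi(z_0)|\ge|S_1|\Big(1-3\sum_{j\ge1}\frac{j+1}{16^j}\Big)\ge\frac{|S_1|}2.\tag{7}$$

Let $\rho_1\le\dots\le\rho_{2N}$ be the distances from $z_0$ to the points $\pm w_i$. The mean of $|z|^2$ on the circle $|z-z_0|=\rho$ is $R^2+\rho^2$. Jensen's formula for $z^{2N}f$ and the maximality of $z_0$ therefore give
$$\sum_j\log^+(\rho/\rho_j)\le N\rho^2/16\qquad(\rho>0).$$
Taking $\rho=\sqrt e\,\rho_j$ yields $j/2\le eN\rho_j^2/16$. Hence
$$\sum_{j=1}^{2N}\frac1{\rho_j}\le\sqrt{\frac{eN}8}\,\sum_{j=1}^{2N}j^{-1/2}\le\sqrt e\,N .$$
Thus $|\phi(z_0)|\le16\sqrt e\,N$. With (7), this gives $|S_1|\le32\sqrt e\,N<53N$. ∎

**Proposition 7.** Suppose that $|t_1|,|t_1'|\ge54\kappa$, and that $|t_j|\le2|t_1|$ and $|t'_j|\le2|t_1'|$ for all odd $j$. Then $U_{K,L}(t,t')\ne0$.

*Proof.* Otherwise $\kappa\ge1$ and there is a kernel vector $G\ne0$ as in Lemma 5. We claim that $G$ has at least $K$ zeros in $|z|<1$, counted with multiplicity.

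After scaling, write $G=z^v\prod_i(1-w_iz)$. Let $N$ be the number of $w_i$ with $|w_i|>1$. Suppose the claim fails, so that $v+N<K$.

The lowest term of $GQ_t$ is $z^v$, so $v$ is even. Then $Q_t\prod_i(1-w_iz)$ is even modulo $z^{2K-v}$, and so is its logarithm. Thus $\sum_iw_i^j=t_j$ for odd $j<2K-v$. This range includes all odd $j\le2N+1$.

Let $S_j$ be the power sums of the $N$ numbers $w_i$ with $|w_i|>1$. For odd $j\le2N+1$ we have $|S_j-t_j|\le\kappa$. Consequently
$$|S_1|\ge53\kappa>53N,\qquad |S_j|\le2|S_1|+3\kappa\le3|S_1| .$$
This contradicts Lemma 6 and proves the claim.

In the same way, $G^*$ has at least $L$ zeros in $|z|<1$. But $G^*(z)=z^{\kappa-1}G(1/z)$, so the claim for $G$ leaves $G^*$ at most $\kappa-1-K=L-1$ such zeros. This is a contradiction. ∎

## 5. Proof of Theorem 2

In all three parts we may assume $M\le\sqrt p/240$. Note that $\kappa\le2M$ and $d\le3M^2$. For complex $\sigma$ with $|\sigma|\le\sqrt p/3$, put
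$$t_j=\sigma+\chi(-j)\tau,\qquad t_j'=\sigma+\chi(j)\tau,\qquad V(\sigma)=U_{K,L}(t,t').$$
Then $|t_1|,|t_1'|\ge\frac23\sqrt p$ and $|t_j|,|t_j'|\le\frac43\sqrt p$. The number $U$ in (5) is $V(1)$.

By Lemma 4 there are complex numbers $\mu_i$, depending on $\sigma$, such that
$$U_{K,L}(\lambda t,\lambda t')=\frac{t_1^{\langle K\rangle}(t_1')^{\langle L\rangle}}H\,\lambda^d\prod_{i=1}^{\lfloor d/2\rfloor}\Big(1-\frac{\mu_i}{\lambda^2}\Big).$$
By Proposition 7, the left side is nonzero for $|\lambda|\ge81\kappa/\sqrt p$. So $|\mu_i|\le(162M)^2/p<1/2$.

Define $\mathcal E(\sigma)=\sum_i\log(1-\mu_i)$, with principal logarithms. It is a continuous logarithm of a nonvanishing holomorphic function, so it is holomorphic in $|\sigma|<\sqrt p/3$. We have
$$V(\sigma)=\frac{t_1^{\langle K\rangle}(t_1')^{\langle L\rangle}}H\,e^{\mathcal E(\sigma)},\qquad \mathcal E(\sigma)=O(M^4/p).\tag{8}$$
Cauchy's estimate for $\mathcal E'$ gives
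$$\mathcal E(\pm1)=\mathcal E(0)+O(M^4p^{-3/2}).\tag{9}$$
At $\sigma=0$, the numbers $\tau^2\mu_i$ are the roots of a polynomial with rational coefficients. Hence $\mathcal E(0)$ is real. If $p\equiv1\pmod4$ and $\sigma$ is real, the $\mu_i$ are the roots of a real polynomial, so $\mathcal E(\sigma)$ is real.

**(i)** Conjugation in $\mathbb Q(\sqrt p)$ sends $g$ to $-g$ and $\eta^{-1}$ to $-\eta$. By Lemma 4, it sends $V(1)$ to $(-1)^dV(-1)=(-1)^sV(-1)$. Averaging (5) with its conjugate gives
$$D_{r,s}(0)=\tfrac12\,\omega\,g^{-r-1}\big((-1)^{r+s}\eta V(-1)+\eta^{-1}V(1)\big).\tag{10}$$
By (8),
$$V(\pm1)=p^{d/2}H^{-1}(1\pm p^{-1/2})^de^{\mathcal E(\pm1)}>0.$$
By (9), $\log(V(1)/V(-1))=O(M^2/\sqrt p)=O(p^{1/2-2\delta})$.

Siegel's theorem [D, Ch. 21] gives $\log\eta\ge h\log\varepsilon\ge p^{1/2-\delta}$ for all sufficiently large $p$. For large $p$, the second term in (10) is therefore at most $1/p$ times the first in absolute value. Also $2a=\eta-\eta^{-1}=\eta(1+O(1/p))$. Since $d-r-1=\nu$, part (i) follows.

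**(ii)** Here $1/g$ is purely imaginary, so $D_{r,s}(0)=\operatorname{Re}D_{r,s}(1/g)$. At $\sigma=1$ we have
$$t_1=-\tau(1+\mathrm i/\sqrt p),\qquad t_1'=\tau(1-\mathrm i/\sqrt p).$$
Moreover, $\langle K\rangle-\langle L\rangle=s(2r+1)$. By (8), (9) and the reality of $\mathcal E(0)$,
$$V(1)=(-1)^{\langle k\rangle}\frac{\tau^d}H\,e^{O(M^4/p)}e^{\mathrm i\vartheta},\qquad \vartheta=\frac{s(2r+1)}{\sqrt p}+O(M^4p^{-3/2}),$$
with real error terms. Substitute this in (5) and take real parts.

**(iii)** Since $M\ge1$, a small $c_0$ forces $p$ to be large. For $p\equiv1\pmod4$, apply (i) with $\delta=1/4$.

For $p\equiv3\pmod4$ and small $c_0$, we have $|\vartheta|<\pi/2$, and $\vartheta\ne0$ whenever $s\ne0$. So the cosine in (ii) can vanish only if $s=0$ and $\nu$ is odd, that is, $s=0$ and $r$ is even. In that case the matrix is skew-symmetric of odd order, and its determinant does vanish. ∎

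## 6. Proof of Theorem 3

By Theorem 1,
$$D_{-1,0}(-\theta/g)=-a-\theta b\sqrt p\ne0\qquad(0\le\theta\le1).$$
So the real symmetric matrices $gC-\theta\mathbf 1\mathbf 1^T$ and $J(gC-\theta\mathbf 1\mathbf 1^T)$ are nonsingular for $0\le\theta\le 1$, and their signatures do not depend on $\theta$. Put $\widetilde C=gC-\mathbf 1\mathbf 1^T$. It suffices to prove
$$\operatorname{sig}\widetilde C=-1,\qquad\operatorname{sig}(J\widetilde C)=h^--1 .$$

We use the numbers $y_c=\xi_c\zeta^c$ of §3, but now with $\xi_0=-1$. Then $P_j=\chi(j)\tau-1$ for odd $j$, the even power sums are unchanged, and $\overline{y_c}=y_{-c}$. All forms below are on the space of complex polynomials of degree less than $p$. The values $f(y_c)$ are coordinates on this space.

**The first signature.** The Hermitian form $\sum_c\xi_c|f(y_c)|^2$ has signature $\sum_c\xi_c=-1$. Its matrix in the monomial basis has entries $\sum_c\xi_cy_c^{j-i}$. Such an entry is $0$ if $j-i$ is odd, and is $g\chi((j-i)/2)-1$ if $j-i$ is even.

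So the form is $\widetilde C\oplus\widetilde C'$, where $\widetilde C'$ is the leading $n\times n$ submatrix of $\widetilde C$. Both summands are nonsingular. Their signatures have sum $-1$ and, by interlacing, differ by $1$. They are therefore $0$ and $-1$. Since $\widetilde C$ has odd order, $\operatorname{sig}\widetilde C=-1$.

**The second signature.** We adapt Hermite's method for counting roots in a half-plane. Let $\bar f$ be the polynomial with conjugated coefficients, and define
$$\Phi_\pm(f_1,f_2)=\sum_cy_c\,f_1(y_c)\,\bar f_2(\pm y_c).$$
Then $\Phi_\pm(z^i,z^j)=(\pm1)^jP_{i+j+1}$, which vanishes when $i+j$ is odd. So $\Phi_\pm$ is the Hermitian form with matrix $T\oplus(\pm T')$, where
$$T=[P_{2i+2j+1}]_{0\le i,j\le n}=J\widetilde C,\qquad T'=[P_{2i+2j+3}]_{0\le i,j<n}.$$
Consequently
$$2\operatorname{sig}(J\widetilde C)=\operatorname{sig}\Phi_++\operatorname{sig}\Phi_- .\tag{11}$$

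We have $\Phi_+(f,f)=\sum_cy_cf(y_c)\overline{f(y_{-c})}$. Each pair $\{c,-c\}$ with $c\ne0$ contributes a hyperbolic plane, and $c=0$ contributes $-|f(-1)|^2$. Thus $\operatorname{sig}\Phi_+=-1$.

For $\Phi_-$, let $F(z)=\prod_c(z-y_c)$. This polynomial has real coefficients, and $F(z)F(-z)=1-z^{2p}$. Differentiating gives $y_cF'(y_c)F(-y_c)=-2p$. In the basis $f_c=F/(z-y_c)$ we therefore have
$$\Phi_-(f_c,f_{c'})=\frac{2p}{y_c+\overline{y_{c'}}}.$$
The denominators are nonzero because the $y_c^2$ are distinct. By Cauchy's determinant formula, the principal minor of $[1/(y_c+\overline{y_{c'}})]$ on an index set $S$ is
$$\prod_{c\in S}\frac1{2\operatorname{Re}y_c}\prod_{\substack{c,c'\in S\\c<c'}}\frac{|y_c-y_{c'}|^2}{|y_c+\overline{y_{c'}}|^2}.$$
Jacobi's rule for the signature, together with $\sum_{c=1}^n\chi(c)=0$, gives
$$\operatorname{sig}\Phi_-=\sum_c\operatorname{sgn}\operatorname{Re}y_c=-1+4\sum_{0<c<p/4}\chi(c).$$
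By Dirichlet's formula $h^-=2\sum_{0<c<p/4}\chi(c)$ (see [B]), this equals $2h^--1$. Now (11) gives $\operatorname{sig}(J\widetilde C)=h^--1$.

The statement about $C_\pm$ follows from $\operatorname{sig}C=\operatorname{sig}C_++\operatorname{sig}C_-$ and $\operatorname{sig}(JC)=\operatorname{sig}C_+-\operatorname{sig}C_-$. ∎

## References

[B] B. C. Berndt, *Classical theorems on quadratic residues*, Enseign. Math. 22 (1976), 261–304.

[BS] Z. I. Borevich and I. R. Shafarevich, *Number Theory*, Academic Press, 1966.

[C] R. Chapman, *Determinants of Legendre symbol matrices*, Acta Arith. 115 (2004), 231–244.

[D] H. Davenport, *Multiplicative Number Theory*, 3rd ed., Springer, 2000.

[K] K. Koike, *On the decomposition of tensor products of the representations of the classical groups: by means of the universal characters*, Adv. Math. 74 (1989), 57–86.

[LL] R. Le Lan and K. Liu, *Symmetric identities and determinants for matrices composed of Legendre symbols*, arXiv:2611.33667.

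[LSW] K. Liu, Z.-W. Sun and L.-Y. Wang, *On a determinant involving linear combinations of Legendre symbols*, arXiv:2408.07034.

[MOK] T. Masuda, Y. Ohta and K. Kajiwara, *A determinant formula for a class of rational solutions of Painlevé V equation*, Nagoya Math. J. 168 (2002), 1–25.

[S] Z.-W. Sun, *Problems and results on determinants involving Legendre symbols*, arXiv:2405.03626.

[V1] M. Vsemirnov, *On the evaluation of R. Chapman's "evil determinant"*, Linear Algebra Appl. 436 (2012), 4101–4106.

[V2] M. Vsemirnov, *On R. Chapman's "evil determinant": case $p\equiv1\pmod4$*, Acta Arith. 159 (2013), 331–344; arXiv:1108.4031.

[WWN] L.-Y. Wang, H.-L. Wu and H.-X. Ni, *On a generalization of R. Chapman's "evil determinant"*, arXiv:2405.02112.

[YZ] Y. Yang and Y. Zhang, *Two determinant evaluations in Sun's conjectures involving Legendre symbols*, arXiv:2605.19517.
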